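\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Bscr{\mathcal{B}}
\def\Cscr{\mathcal{C}}
\def\Fscr{\mathcal{F}}
\def\Lscr{\mathcal{L}}
\def\Sscr{\mathcal{S}}
\def\Xscr{\mathcal{X}}
\def\Yscr{\mathcal{Y}}
\def\OPT{\textnormal{OPT}}
\def\Pack{\textnormal{\textsc{Pack}}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Packing cycles in planar graphs greedily}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schlomberg, Thiele and Vygen showed that packing vertex-disjoint or edge-disjoint cycles
from an uncrossable family in a planar graph admits a $(3+\epsilon)$-approximation algorithm.
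Their proof rests on an approximation scheme for packing faces, which is built from Baker's technique
and dynamic programming over tree decompositions.

We give a short, self-contained proof that needs no approximation scheme.
Our algorithm returns the best of a constant number of greedy solutions.
Its analysis uses only the Jordan curve theorem and Euler's formula, and it treats both kinds of disjointness at once.
The same argument shows that repeatedly picking a uniformly random cycle of the family that bounds a finite face
is a $3$-approximation in expectation.
\end{abstract}

\section{Introduction}

Consider a planar graph $G=(V,E)$, directed or undirected, together with a family $\Cscr$ of simple cycles in $G$.
The task is to select as many pairwise vertex-disjoint, or pairwise edge-disjoint, members of $\Cscr$ as possible.
We make the same two assumptions as Schlomberg, Thiele and Vygen~\cite{SchTV23}.
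The first is structural and goes back to Goemans and Williamson~\cite{GoeW98}:

\begin{definition}[uncrossable]\label{def:uncrossable}
We say that $\Cscr$ is \emph{uncrossable} if, whenever $C_1,C_2\in\Cscr$ and a subpath $P_2$ of $C_2$
has exactly its two endpoints in common with $C_1$, one of the two paths $P_1$ that join these endpoints in $C_1$
satisfies the following: $P_1+P_2$ belongs to $\Cscr$, and so does some cycle in $(C_1-P_1)+(C_2-P_2)$.
\end{definition}

The second assumption specifies how the family, which may be exponentially large, is accessed:

\begin{definition}[support oracle]
Given $Z\subseteq E$, a \emph{support oracle} for $\Cscr$ returns the set of all edges
that lie on some cycle of $\Cscr$ avoiding $Z$.
\end{definition}

The purpose of this paper is a simpler proof of the first main result of~\cite{SchTV23}:

\begin{theorem}[{\cite[Theorem~3]{SchTV23}}]\label{thm:main}
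Fix $\epsilon>0$. For a planar graph $G$ and an uncrossable family $\Cscr$ of cycles in $G$,
given by a support oracle, one can compute in deterministic polynomial time
\begin{itemize}
\item[(a)] a vertex-disjoint subset of $\Cscr$,
\item[(b)] an edge-disjoint subset of $\Cscr$,
\end{itemize}
each of cardinality at least $\frac{1}{3+\epsilon}$ times the respective maximum.
\end{theorem}

The algorithm of~\cite{SchTV23} works with the cycles of $\Cscr$ whose interior is a face
once all edges and vertices that lie on no cycle of $\Cscr$ have been discarded. We call these cycles \emph{facial}.
It selects a disjoint set of facial cycles, deletes them, and repeats.
Its analysis requires the selected set to have nearly maximum cardinality.
Finding such a set takes Baker's shifting technique~\cite{Bak94}, the treewidth bound for $k$-outerplanar graphs~\cite{Bod98},
an algorithm for tree decompositions~\cite{Bod96}, and a dynamic program.

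We use none of these tools: inclusionwise maximal sets, chosen arbitrarily, turn out to be enough.
If randomization is allowed, then the algorithm becomes even simpler and the $\epsilon$ disappears:

\begin{theorem}\label{thm:random}
In the setting of Theorem~\ref{thm:main}, pick a facial cycle uniformly at random,
delete its vertices (for (a)) or its edges (for (b)), and repeat on the remaining graph until no cycle of $\Cscr$ is left.
The expected number of picked cycles is at least one third of the maximum.
\end{theorem}

The paper~\cite{SchTV23} also contains results on LP rounding, with a different oracle and larger approximation ratios.
These are not our subject. See Section~\ref{sec:related} for applications and for the origin of the ideas that we reuse.

\subsection{Outline of the key ideas}

Euler's formula shows that a facial cycle conflicts, on average, with at most three cycles of a suitable optimum solution.
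This already gives Theorem~\ref{thm:random}.

For a deterministic algorithm, we colour the facial cycles greedily and keep only the first six colour classes.
The average over their union $\Xscr$ is still at most three, so one of the six classes is a good choice.
We cannot tell which one, and hence we try all six.

We can afford this for a constant number $r$ of rounds; afterwards we always take the first class.
Bad choices cannot accumulate, because after deleting a maximal disjoint set of facial cycles
there are at most as many facial cycles as we have just collected.
The errors therefore telescope, and their total is at most $2|\Xscr|$, which is twelve times the average gain of a single round.
Spreading this over $r$ rounds yields the ratio $3+\frac{12}{r}$.

\medskip
Section~\ref{sec:preliminaries} proves the standard facts on uncrossable families that we need.
Section~\ref{sec:packing} contains the algorithm and the proofs of both theorems.

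\section{Preliminaries}\label{sec:preliminaries}

\subsection{Packings and graph embedding}

We treat (a) and (b) together.
Two cycles \emph{meet} if they share a vertex (in case (a)) or an edge (in case (b)); in particular, every cycle meets itself.
A \emph{packing} is a subset of $\Cscr$ in which no two distinct cycles meet, and $\OPT(G)$ is the maximum size of a packing.
For a packing $\Sscr$, the graph $G-\Sscr$ arises by deleting the vertices (in case (a)) or the edges (in case (b)) of its cycles.
The members of $\Cscr$ that survive again form an uncrossable family, and the given oracle serves as a support oracle for it.

Every graph that we consider, including $G-\Sscr$, is tacitly \emph{reduced}:
we discard all edges and vertices that lie on no cycle of its family. This takes one oracle call.

Fix an embedding of $G$ in the plane; subgraphs inherit it.
The \emph{interior} $\inte(C)$ and the \emph{exterior} of a cycle $C$ are the bounded and the unbounded open region that it defines.
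Every face lies in one of the two. Let $\area(C)$ be the number of faces in $\inte(C)$;
then $\inte(C')\subsetneq\inte(C)$ implies $\area(C')<\area(C)$.
A packing $\Lscr$ is \emph{laminar} if the interiors of any two of its cycles are disjoint or nested.
In this case $\Lscr_{\min}$ denotes the set of its cycles whose interior is inclusionwise minimal within $\Lscr$.

Let $\Fscr=\Fscr(G)$ be the set of facial cycles, i.e., of all $C\in\Cscr$ for which $\inte(C)$ is a face.
To compute $\Fscr$, go through the finite faces whose boundary is a cycle $C$ and call the oracle with $Z=E\setminus E(C)$.
The answer is nonempty exactly if $C\in\Cscr$.

\subsection{Uncrossing}

The facts in this subsection are known~\cite{GoeW98,SchTV23}. We prove them to keep the paper self-contained.

\begin{lemma}\label{lem:shrink}
Let $C_1,C_2\in\Cscr$ such that $C_2$ contains a point of $\inte(C_1)$.
Then $C_1+C_2$ contains cycles $C_1',C_2'\in\Cscr$ with $\inte(C_1')\subsetneq\inte(C_1)$
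that are edge-disjoint if $C_1$ and $C_2$ are.
\end{lemma}

\begin{proof}
If $C_1$ and $C_2$ share at most one vertex, then $\inte(C_2)\subsetneq\inte(C_1)$, and we just swap the two cycles.
Otherwise the common vertices cut $C_2$ into paths. One of them, $P_2$, lies in $\inte(C_1)$ except for its endpoints.
Definition~\ref{def:uncrossable} yields $C_1'=P_1+P_2$ and a cycle $C_2'$ in $(C_1-P_1)+(C_2-P_2)$, as required.
\end{proof}

\begin{proposition}\label{prop:laminar}
\begin{itemize}
\item[(i)] For every $C\in\Cscr$ there is a cycle $C'\in\Fscr$ with $\inte(C')\subseteq\inte(C)$.
\item[(ii)] There is a laminar packing $\Lscr^*$ with $|\Lscr^*|=\OPT(G)$ and $\Lscr^*_{\min}\subseteq\Fscr$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $\inte(C)$ is not a face, it contains a point of $G$. Since $G$ is reduced, this point lies on a cycle of $\Cscr$.
Shrink $C$ by Lemma~\ref{lem:shrink} and iterate.

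(ii) Among all maximum packings, let $\Lscr^*$ maximize $\sum_{C\in\Lscr^*}2^{-\area(C)}$.
Suppose that the interiors of $C_1,C_2\in\Lscr^*$ are neither disjoint nor nested, where $\area(C_1)\le\area(C_2)$.
This is impossible for vertex-disjoint cycles, so we are in case (b).
The connected set $\inte(C_1)$ has points both in and out of $\inte(C_2)$, so it contains a point of $C_2$.
Replacing $C_1,C_2$ by the cycles from Lemma~\ref{lem:shrink} gives another maximum packing.
Its sum is larger, because already $2^{-\area(C_1')}\ge 2^{-\area(C_1)}+2^{-\area(C_2)}$.
Hence $\Lscr^*$ is laminar.

Now suppose that $C\in\Lscr^*_{\min}$ is not facial, and take $C'$ as in (i).
No other cycle of $\Lscr^*$ enters $\inte(C)$, so whatever it shares with $C'$ lies on $C$.
Thus we can replace $C$ by $C'$, which again increases the sum.
\end{proof}

\section{\boldmath Packing cycles greedily: $(3+\epsilon)$-approximation}\label{sec:packing}

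\subsection{The algorithm}

For an integer $r\ge 0$, the procedure $\Pack(G,r)$ does the following.
\begin{enumerate}
\item Compute $\Fscr$. If $\Fscr=\emptyset$, return $\emptyset$.
\item\label{step:greedy} For $j=1,\ldots,6$, greedily choose an inclusionwise maximal packing $\Sscr_j$
among the cycles in $\Fscr\setminus(\Sscr_1\cup\dots\cup\Sscr_{j-1})$.
\item If $r=0$, return $\Sscr_1\cup\Pack(G-\Sscr_1,0)$.\\
If $r>0$, return a largest one of the six sets $\Sscr_j\cup\Pack(G-\Sscr_j,r-1)$.
\end{enumerate}
Step~\ref{step:greedy} scans the cycles in any fixed order. Some of $\Sscr_2,\ldots,\Sscr_6$ may be empty, but $\Sscr_1$ is not.
Hence the recursion tree has depth at most $r+|E|$, and it has at most $6^r$ leaves.
So for fixed $r$ the procedure returns a packing in polynomial time.

\subsection{Counting conflicts}

For sets $\Yscr$ and $\Lscr$ of cycles, let $m(\Yscr,\Lscr)$ be the number of pairs in $\Yscr\times\Lscr$ that meet.
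Fix $\Lscr^*$ as in Proposition~\ref{prop:laminar}\,(ii).
The cycles of $\Lscr^*$ that meet no cycle of a packing $\Sscr$ survive in $G-\Sscr$, and therefore
\begin{equation}\label{eq:loss}
\OPT(G)\ \le\ \OPT(G-\Sscr)+m(\Sscr,\Lscr^*).
\end{equation}
We bound the last term using Euler's formula, in the form that a simple bipartite planar graph
with $n\ge3$ vertices has at most $2n-4$ edges.

\begin{lemma}\label{lem:euler}
If $\Lscr$ is a laminar packing and $\Yscr\subseteq\Fscr$, then $m(\Yscr,\Lscr)\le 2|\Yscr|+2|\Lscr_{\min}|$.
\end{lemma}

\begin{proof}
Draw a circle around all of $G$. Ordered by inclusion of interiors, this circle and the cycles of $\Lscr$
are the nodes of a rooted tree.
Assign each $C\in\Yscr$ to the innermost node whose interior contains the face $\inte(C)$.

Consider a node $Q$ with $k$ children, and let $\Yscr_Q$ be the set of cycles assigned to it.
Call the exterior of $Q$ and the interiors of its children \emph{holes}.
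The $k+1$ holes and the faces $\inte(C)$, $C\in\Yscr_Q$, are pairwise disjoint.
A cycle $C\in\Yscr_Q$ can meet no node except $Q$ and its children.
Indeed, any other cycle of $\Lscr$ lies in the closure of a hole,
so if it met $C$, it would also meet the cycle that bounds this hole.
We claim that
\begin{equation}\label{eq:node}
m(\Yscr_Q,\Lscr)\ \le\ 2|\Yscr_Q|+2\max\{0,k-1\}.
\end{equation}

For $k\le1$ this is now clear, so let $k\ge2$.
Place a new vertex in each hole and in each face $\inte(C)$, $C\in\Yscr_Q$.
For every pair in $\Yscr_Q\times\Lscr$ that meets, mark a common vertex (in case (a)) or the midpoint of a common edge (in case (b)).
Join this point to the two corresponding new vertices, through the face and through the hole.
This can be done without crossings.
As $\Lscr$ is a packing, each marked point is joined to only one hole; contract this edge.
We obtain a bipartite planar graph on $|\Yscr_Q|+k+1\ge 3$ vertices with $m(\Yscr_Q,\Lscr)$ adjacent pairs.
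Thus $m(\Yscr_Q,\Lscr)\le 2(|\Yscr_Q|+k+1)-4$, which is \eqref{eq:node}.

Finally, sum \eqref{eq:node} over all nodes. In a rooted tree, the terms $\max\{0,k-1\}$ add up to the number of leaves minus one,
which is at most $|\Lscr_{\min}|$.
\end{proof}

The next inequality is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $\Xscr\subseteq\Fscr$ such that every cycle in $\Fscr\setminus\Xscr$ meets at least six cycles in $\Xscr$. Then
\[
m(\Yscr,\Lscr^*)\ \le\ |\Yscr|+2|\Xscr| \qquad\text{for all } \Yscr\subseteq\Xscr.
\]
\end{lemma}

\begin{proof}
Let $\Bscr:=\Lscr^*_{\min}\setminus\Xscr$. Every cycle in $\Bscr$ is facial and thus meets six cycles of $\Xscr$,
none of which can belong to the packing $\Lscr^*$.
Lemma~\ref{lem:euler}, applied to the laminar packing $\Bscr$, gives
\[
6|\Bscr|\ \le\ m(\Xscr\setminus\Lscr^*,\Bscr)\ \le\ 2|\Xscr\setminus\Lscr^*|+2|\Bscr|.
\]
So $2|\Bscr|\le|\Xscr\setminus\Lscr^*|$, and hence $2|\Lscr^*_{\min}|\le 2|\Xscr\cap\Lscr^*|+|\Xscr\setminus\Lscr^*|$.

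A cycle in $\Yscr\cap\Lscr^*$ meets no cycle of $\Lscr^*$ but itself.
Applying Lemma~\ref{lem:euler} to the other cycles of $\Yscr$, we get
\begin{align*}
m(\Yscr,\Lscr^*)\ &\le\ |\Yscr\cap\Lscr^*|+2|\Yscr\setminus\Lscr^*|+2|\Lscr^*_{\min}|\\
&\le\ |\Yscr|+|\Yscr\setminus\Lscr^*|+2|\Xscr\cap\Lscr^*|+|\Xscr\setminus\Lscr^*|\ \le\ |\Yscr|+2|\Xscr|. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
We use induction on $|E|$. If $\Fscr=\emptyset$, then $\OPT(G)=0$ by Proposition~\ref{prop:laminar}\,(i).
Otherwise Lemma~\ref{lem:key} with $\Xscr=\Yscr=\Fscr$ gives $m(\Fscr,\Lscr^*)\le3|\Fscr|$.
By \eqref{eq:loss}, deleting a random facial cycle lowers the optimum by at most $3$ in expectation.
So the expected number of picked cycles is at least $1+\frac13(\OPT(G)-3)=\frac13\OPT(G)$.
\end{proof}

\subsection{\boldmath Approximation guarantee $3+\epsilon$ (Proof of Theorem~\ref{thm:main})}

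To control the rounds without branching, we need one more observation.

\begin{lemma}\label{lem:merge}
If $\Sscr$ is an inclusionwise maximal packing of facial cycles, then $|\Fscr(G-\Sscr)|\le|\Sscr|$.
\end{lemma}

\begin{proof}
Let $Q\in\Fscr(G-\Sscr)$. By Proposition~\ref{prop:laminar}\,(i) there is a cycle $C\in\Fscr(G)$ with $\inte(C)\subseteq\inte(Q)$,
and by maximality $C$ meets some $S\in\Sscr$.
The vertex or edge in which they meet has been deleted, so it is not on $Q$ and must lie in $\inte(Q)$.
Hence $\inte(Q)$ contains the incident face $\inte(S)$ of $G$.
The cycles in $\Fscr(G-\Sscr)$ have disjoint interiors, so the map $Q\mapsto S$ is injective.
\end{proof}

Write $A_r(G):=|\Pack(G,r)|$. The following lemma, with $r=\lceil 12/\epsilon\rceil$, proves both parts of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:ratio}
For all $r\ge1$ we have $\OPT(G)\le\left(3+\frac{12}{r}\right)A_r(G)$.
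\end{lemma}

\begin{proof}
Let $\Delta_r(G):=\OPT(G)-3A_r(G)$ and $\Xscr=\Xscr(G):=\Sscr_1\cup\dots\cup\Sscr_6$.
We show for all $r\ge0$ that
\begin{align}
\Delta_r(G)\ &\le\ 2|\Xscr(G)|, \label{eq:additive}\\
r\,\Delta_r(G)\ &\le\ 12A_r(G). \label{eq:relative}
\end{align}
The second inequality is the assertion.
If $\Fscr=\emptyset$, we set $\Xscr:=\emptyset$, and all terms vanish by Proposition~\ref{prop:laminar}\,(i).
So let $\Fscr\ne\emptyset$.

The sets $\Sscr_1,\ldots,\Sscr_6$ are disjoint, and by maximality every cycle in $\Fscr\setminus\Xscr$ meets a cycle in each of them.
Hence Lemma~\ref{lem:key} applies to $\Xscr$.
Put $G_j:=G-\Sscr_j$ and $r':=\max\{0,r-1\}$.
For every index $j$ that the algorithm tries, we have $A_r(G)\ge|\Sscr_j|+A_{r'}(G_j)$, so \eqref{eq:loss} yields
\begin{equation}\label{eq:step}
\Delta_r(G)\ \le\ m(\Sscr_j,\Lscr^*)-3|\Sscr_j|+\Delta_{r'}(G_j).
\end{equation}

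We prove \eqref{eq:additive} by induction on $|E|$, for all $r$ simultaneously.
The induction hypothesis and Lemma~\ref{lem:merge} give $\Delta_{r'}(G_1)\le2|\Xscr(G_1)|\le2|\Fscr(G_1)|\le2|\Sscr_1|$.
The index $j=1$ is always tried, so \eqref{eq:step} and Lemma~\ref{lem:key} with $\Yscr=\Sscr_1$ imply
\[
\Delta_r(G)\ \le\ \bigl(|\Sscr_1|+2|\Xscr|\bigr)-3|\Sscr_1|+2|\Sscr_1|\ =\ 2|\Xscr|.
\]

We prove \eqref{eq:relative} by induction on $r$, the case $r=0$ being trivial.
For $r\ge1$ all six indices are tried.
Lemma~\ref{lem:key} with $\Yscr=\Xscr$ says that $\sum_j m(\Sscr_j,\Lscr^*)\le3\sum_j|\Sscr_j|$,
so averaging \eqref{eq:step} gives $\Delta_r(G)\le\frac16\sum_j\Delta_{r-1}(G_j)$.
Adding $r-1$ times this inequality to \eqref{eq:additive} and using the induction hypothesis, we conclude
\begin{align*}
r\,\Delta_r(G)\ &\le\ 2|\Xscr|+\frac16\sum_{j=1}^6(r-1)\Delta_{r-1}(G_j)\\
&\le\ 2\sum_{j=1}^6\bigl(|\Sscr_j|+A_{r-1}(G_j)\bigr)\ \le\ 12A_r(G). \qedhere
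\end{align*}
\end{proof}

\section{Applications and Related Work}\label{sec:related}

Uncrossable families with a polynomial-time support oracle include the directed cycles of a digraph,
the odd cycles of an undirected graph, and the cycles of an undirected graph with exactly one edge from a given set of demand edges
\cite[Propositions~8 and~10]{SchTV23}.
The last family models the disjoint paths problem in fully planar instances.
In each of these cases, Theorem~\ref{thm:random} gives the expected approximation ratio $3$ in planar graphs.

The closest earlier work is \cite[Section~3]{SchTV23}, which contains the only previous proof of Theorem~\ref{thm:main} that we know.
From there we take the scheme of selecting facial cycles and recursing,
the comparison with a laminar optimum whose innermost cycles are facial,
and the observation that a facial cycle can meet only its parent and its siblings in the tree.
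That proof bounds the number of optimum cycles destroyed by a packing $\Sscr$ by $2|\Sscr|+|\Lscr^*_{\min}|$.
This is why it needs $|\Sscr|\ge(1-\epsilon)|\Lscr^*_{\min}|$, and hence an approximation scheme.

Facial cycles are the face-minimal cycles of Goemans and Williamson~\cite{GoeW98}.
In the analysis of their primal-dual algorithm for cycle transversal, they apply Euler's formula to one bipartite graph
per node of a laminar family. Lemma~\ref{lem:euler} adapts this way of counting to packings.
Lemma~\ref{lem:merge} is a relative of the familiar fact that the minimal violated sets
in primal-dual algorithms for uncrossable families only grow and merge~\cite{WilGMV95}.

Schlomberg~\cite{Sch24} also averages the number of conflicts over innermost cycles, in his case those of a laminar LP solution.
Using a weight oracle and a considerably more involved structural lemma, he obtains a ratio slightly below $3.5$ relative to the LP value.
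Cycle packing on surfaces is also the topic of his recent dissertation~\cite{Sch26}, whose full text we have not consulted.
To our knowledge, Theorem~\ref{thm:random}, the restriction to six greedy packings (Lemma~\ref{lem:key}),
and the branching of bounded depth (Lemma~\ref{lem:ratio}) are new.

\section{Conclusion}

For uncrossable families in planar graphs, one random greedy run achieves the ratio $3$ in expectation,
and the best of $6^r$ deterministic greedy runs achieves $3+\frac{12}{r}$.
Our analysis compares with an integral optimum and gives no bound on the integrality gap.
It would be interesting to find an equally short argument for fractional packings,
and to reach the ratio $3$ deterministically.

\begin{thebibliography}{9}

\bibitem{Bak94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{Journal of the ACM} 41 (1994), 153--180.

\bibitem{Bod96}
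H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM Journal on Computing} 25 (1996), 1305--1317.

\bibitem{Bod98}
H.~L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
\emph{Theoretical Computer Science} 209 (1998), 1--45.

\bibitem{GoeW98}
M.~X. Goemans and D.~P. Williamson.
Primal-dual approximation algorithms for feedback problems in planar graphs.
\emph{Combinatorica} 18 (1998), 37--59.

\bibitem{Sch24}
N.~Schlomberg.
An improved integrality gap for disjoint cycles in planar graphs.
\emph{Proceedings of ICALP 2024}, LIPIcs 297, Article 122. arXiv:2404.17813.

\bibitem{Sch26}
N.~Schlomberg.
\emph{Cycle Packing and Cycle Transversal in Graphs on Oriented Surfaces}.
Dissertation, University of Bonn, 2026.

\bibitem{SchTV23}
N.~Schlomberg, H.~Thiele, and J.~Vygen.
Packing cycles in planar and bounded-genus graphs.
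arXiv:2207.00450 (our numbering refers to this version).
Extended abstract in \emph{Proceedings of SODA 2023}, 2069--2086.

\bibitem{WilGMV95}
D.~P. Williamson, M.~X. Goemans, M.~Mihail, and V.~V. Vazirani.
A primal-dual approximation algorithm for generalized Steiner network problems.
\emph{Combinatorica} 15 (1995), 435--454.

\end{thebibliography}

\end{document}
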